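\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\nn}{\mathbb N}

\begin{document}

\title{Product formulas for skew shapes by rescaling hooks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Morales--Pak--Panova product formula for the
number of standard Young tableaux of a six-parameter family of skew shapes,
and of its $q$-analogue. One Laplace expansion shows that three of the six
parameters enter, up to explicit factors, through a single ratio. This reduces
the formula to the case of a straight shape turned upside down.
\end{abstract}

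\maketitle

\section{Introduction}

\subsection{Foreword}
A product formula with six parameters looks like a long run of good luck.
One would like to know how much of the luck is real, and how much is one
familiar fact seen at different scales. We answer this question for the product
formula of Morales, Pak and Panova~\cite{MPP3}. The familiar fact is that a
rectangle with its top left corner removed is an ordinary Young diagram,
rotated by $180^\circ$.

The original proof combines Naruse's hook-length formula, a symmetry of
factorial Schur functions, and MacMahon's enumeration of boxed plane partitions.
The symmetry was later given an elementary proof~\cite{PP}, and a different route
goes through Selberg-type integrals~\cite{KY}; see \S\ref{ss:hist}.
We use none of these tools. The only results about tableaux that we quote are
Aitken's determinant and the classical hook-length formula, together with their
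standard $q$-analogues. The proof has three steps:
\begin{itemize}
\item \emph{expand} the determinant into a sum which is homogeneous in the hook lengths,
\item \emph{rescale} the hook lengths, so that the sum becomes a polynomial in one variable,
\item \emph{rotate} the shape, to read off this polynomial at all positive integers.
\end{itemize}

\subsection{Standard tableaux}\label{ss:intro-syt}
Let $a,b,c,d,e,m\in\nn=\{0,1,2,\ldots\}$, and write
\[
A:=a+c,\qquad B:=b+c
\]
throughout. Start with the rectangle $R$ with $A$ rows and $B$ columns.
Lengthen its $i$-th row by $d+m(A-i)$ cells and its $j$-th column by $e+m(B-j)$
cells, for all $i\le A$ and $j\le B$, and call the resulting diagram~$\la$.
The skew shapes of~\cite{MPP3} are
\[
\Lambda(a,b,c,d,e,m):=\la/b^a .
\]
Let $D$ be the $a\times b$ block in the bottom left corner of~$R$ (denoted
$0^cb^a$ in~\cite{MPP3}), and let $M$ be MacMahon's product:
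\[
D:=\{(i,j)\,:\ c<i\le A,\ 1\le j\le b\},\qquad
M(a,b,c):=\prod_{i=1}^a\prod_{j=1}^b\prod_{k=1}^c\frac{i+j+k-1}{i+j+k-2}\,.
\]

\begin{thm}[{Morales--Pak--Panova~\cite[Thm.~4.1]{MPP3}}]\label{t:syt}
The number of standard Young tableaux of shape $\pi=\Lambda(a,b,c,d,e,m)$, of
size $n=|\pi|$, is
\begin{equation}\label{eq:main}
f^{\pi}\,=\,n!\;M(a,b,c)\prod_{u\in\la\setminus D}\frac1{h_\la(u)}\,.
\end{equation}
\end{thm}

The theorem in~\cite{MPP3} also spells out this product in terms of factorials;
we derive that form in~\S\ref{ss:factorials}. The case $m=0$ is due to Kim and
Oh~\cite{KO}, and the case $d=e=0$, $m=1$ to DeWitt~\cite{DeW}
(see~\S\ref{ss:special}).

\subsection{Semistandard tableaux}
Let $M_q(a,b,c)$ be the product $M(a,b,c)$ with every factor $r$ in the numerator
and the denominator replaced by $1-q^r$.

\begin{thm}[{Morales--Pak--Panova~\cite[Thm.~4.2]{MPP3}}]\label{t:ssyt}
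For $\pi=\Lambda(a,b,c,d,e,m)$ and $N=\sum_{(i,j)\in\pi}(\la'_j-i)$, we have:
\[
s_\pi(1,q,q^2,\ldots)\,=\,q^N\,M_{q^{m+1}}(a,b,c)
\prod_{u\in\la\setminus D}\frac1{1-q^{h_\la(u)}}\,.
\]
\end{thm}

\subsection{Structure of the paper}
Section~\ref{s:not} fixes the notation and states the classical results we quote.
Section~\ref{s:id} contains the expansion and the rotation. The rescaling is done
in Section~\ref{s:proofs}, where both theorems are proved. Earlier proofs and the
sources of our ideas are discussed in Section~\ref{s:fin}.

\section{Notation and background}\label{s:not}

\subsection{Young diagrams}
We identify a partition $\la$ with its diagram, in matrix coordinates, and write
$\la'$ for its conjugate. Let $[L]=\{1,\ldots,L\}$, and put
\[
x_i:=\la_i-i,\qquad y_j:=j-1-\la'_j\,.
\]
The \emph{hook length} of a cell $(i,j)\in\la$ is $h_\la(i,j)=x_i-y_j>0$. For
$(i,j)\notin\la$ we have $x_i-y_j=(\la_i-j)+(\la'_j-i)+1<0$. Thus no $x_i$ equals
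any~$y_j$. Let
\[
H(\la):=\prod_{u\in\la}h_\la(u),\qquad
H_q(\la):=\prod_{u\in\la}\bigl(1-q^{h_\la(u)}\bigr).
\]

\subsection{Standard tableaux}
Let $\mu\subseteq\la$ have at most $L$ rows. \emph{Aitken's determinant} and the
\emph{hook-length formula} \cite[Cor.~7.16.3 and Cor.~7.21.6]{EC2} state that
\begin{equation}\label{eq:classical}
\frac{f^{\la/\mu}}{|\la/\mu|!}=\det\left[\frac1{(x_i-\mu_j+j)!}\right]_{i,j=1}^L,
\qquad\qquad
\frac{f^\la}{|\la|!}=\frac1{H(\la)}\,,
\end{equation}
where $1/r!=0$ for $r<0$.

\subsection{Principal specializations}
Write $(q)_r=(1-q)\cdots(1-q^r)$, with $1/(q)_r=0$ for $r<0$, and let
$N(\la/\mu):=\sum_{(i,j)\in\la/\mu}(\la'_j-i)$. The \emph{Jacobi--Trudi identity}
and \emph{Stanley's formula} \cite[Thm.~7.16.1 and Cor.~7.21.3]{EC2} give
\begin{equation}\label{eq:qclassical}
s_{\la/\mu}(1,q,\ldots)=\det\left[\frac1{(q)_{x_i-\mu_j+j}}\right]_{i,j=1}^L,
\qquad\qquad
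s_\la(1,q,\ldots)=\frac{q^{N(\la)}}{H_q(\la)}\,.
\end{equation}

\subsection{Normalization}
We work with the ratios
\[
\rho(\la/\mu):=H(\la)\,\frac{f^{\la/\mu}}{|\la/\mu|!}\,,\qquad
\rho_q(\la/\mu):=H_q(\la)\,q^{-N(\la/\mu)}\,s_{\la/\mu}(1,q,\ldots).
\]
In this notation, Theorems~\ref{t:syt} and~\ref{t:ssyt} read
\begin{equation}\label{eq:goal}
\rho(\pi)=M(a,b,c)\prod_{u\in D}h_\la(u),\qquad
\rho_q(\pi)=M_{q^{m+1}}(a,b,c)\prod_{u\in D}\bigl(1-q^{h_\la(u)}\bigr).
\end{equation}
If $ab=0$, then $\mu$ and $D$ are empty and all four expressions equal~$1$.
From now on we assume $a,b\ge1$.

\section{Two identities}\label{s:id}

\subsection{Expansion}
Let $\Delta(u)=\prod_{i<k}(u_i-u_k)$. By Vandermonde's formula, $\Delta(u)$ is the
determinant of the values at $u_1,\ldots,u_L$ of any monic polynomials of degrees
$L-1,\ldots,1,0$.

\begin{lemma}\label{l:laplace}
Let $a\le A\le L$, let $u_1,\ldots,u_L$ be distinct elements of a field, and let
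$P(z)=Y(z)\prod_{A<k\le L}(z-u_k)$ for some polynomial~$Y$. Suppose that $p_j$ is
$P$ times a monic polynomial of degree $a-j$ for $j\le a$, and that $p_j$ is monic
of degree $L-j$ for $j>a$. Then:
\[
\frac{\det[p_j(u_i)]_{i,j=1}^L}{\Delta(u)}\,=\,
\sum_{S\subseteq[A],\ |S|=a}\ \prod_{i\in S}\,
\frac{Y(u_i)}{\prod_{k\in[A]\setminus S}(u_i-u_k)}\,.
\]
\end{lemma}

\begin{proof}
Take the Laplace expansion along the first $a$ columns. By Vandermonde's formula,
a set $S\subseteq[L]$ of $a$ rows with complement $\bar S$ contributes
\[
\varepsilon\,\Delta(u_S)\,\Delta(u_{\bar S})\prod_{i\in S}P(u_i),
\qquad\text{while}\qquad
\Delta(u)=\varepsilon\,\Delta(u_S)\,\Delta(u_{\bar S})
\prod_{i\in S,\,k\in\bar S}(u_i-u_k).
\]
In both places, $\varepsilon$ is the sign of the permutation listing $S$ before
$\bar S$. The quotient is $\prod_{i\in S}\bigl(P(u_i)/\prod_{k\in\bar S}(u_i-u_k)\bigr)$.
It vanishes unless $S\subseteq[A]$, and in that case the factors $u_i-u_k$ with
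$k>A$ cancel.
\end{proof}

The next formula applies to every partition containing $b^a$, for a suitable~$c$.

\begin{prop}\label{p:sum}
Let $\la$ contain the cell $(A,B)$ but not the cell $(A+1,B+1)$. Then:
\begin{equation}\label{eq:sum}
\rho(\la/b^a)\,=\,\sum_{S\subseteq[A],\ |S|=a}\ \prod_{i\in S}\,
\frac{h_\la(i,1)\,h_\la(i,2)\cdots h_\la(i,B)}{\prod_{k\in[A]\setminus S}(x_i-x_k)}\,.
\end{equation}
\end{prop}

\begin{proof}
Let $L=\la_1'$ and $\mu=b^a$. Multiplying row $i$ of Aitken's matrix by $(x_i+L)!$
turns its entries into $p_j(x_i)$, where
\[
p_j(z):=\prod_{r=-L}^{\mu_j-j-1}(z-r).
\]
For the empty partition in place of $\mu$, the same operation gives
the determinant $\Delta(x_1,\ldots,x_L)$. Dividing one by the other and
using~\eqref{eq:classical}, we get
\begin{equation}\label{eq:ratio}
\rho(\la/\mu)=\frac{\det[p_j(x_i)]_{i,j=1}^L}{\Delta(x_1,\ldots,x_L)}\,.
\end{equation}
The roots of $P:=p_a$ are
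\begin{equation}\label{eq:roots}
\{-L,\ldots,b-a-1\}\,=\,\{y_1,\ldots,y_B\}\,\sqcup\,\{x_{A+1},\ldots,x_L\}.
\end{equation}
Indeed, the numbers on the right are distinct and at least $-L$. They are at most
$B-A-1=b-a-1$, because $\la'_B\ge A$ and $\la_{A+1}\le B$. Finally, both sides
have $L+b-a$ elements. Now apply Lemma~\ref{l:laplace} with $u_i=x_i$ and
$Y(z)=(z-y_1)\cdots(z-y_B)$.
\end{proof}

\subsection{Rotation}
When $e=m=0$, the outer shape is a rectangle, and~\eqref{eq:goal} follows by
comparing two tables of hook lengths (see Figure~\ref{f:hooks}).

\begin{prop}\label{p:rect}
Both formulas in~\eqref{eq:goal} hold for $\pi=\Lambda(a,b,c,d,0,0)$.
\end{prop}

\begin{proof}
Here $\la=w^A$ with $w=B+d$. Rotation by $180^\circ$ turns $\pi$ into the straight
shape $\kappa=(w^c,(w-b)^a)$. Rotating a standard tableau and reversing the order
of its entries shows that $f^\pi=f^\kappa$, so $\rho(\pi)=H(\la)/H(\kappa)$.
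Split the cells $(i,j)$ of $\kappa$ into three rectangles.
\begin{itemize}
\item If $i\le c$ and $j\le w-b$, then $h_\kappa(i,j)=h_\la(i,j)$.
\item If $i>c$, then $h_\kappa(i,j)=h_\la(i,j+b)$.
\item If $i\le c$ and $j>w-b$, then $h_\kappa(i,j)+a=h_\la(i,j)$, and here
$h_\kappa$ runs over the hook lengths of a $c\times b$ rectangle.
\end{itemize}
Each cell of $\la\setminus D$ appears exactly once on the right. Therefore,
\[
\frac{H(\la)}{H(\kappa)}\,=\,\prod_{j=1}^b\prod_{k=1}^c\frac{a+j+k-1}{j+k-1}
\ \prod_{u\in D}h_\la(u),
\]
and the double product is $M(a,b,c)$ after telescoping in~$i$.

For the $q$-analogue, note that the matrices in~\eqref{eq:qclassical} for $\pi$
and $\kappa$, with $L=A$, are mirror images in the antidiagonal. Also
$N(\pi)=N(\kappa)$, since a column with $\ell$ cells contributes $\binom\ell2$.
Hence $\rho_q(\pi)=H_q(\la)/H_q(\kappa)$, and the same matching of cells applies.
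\end{proof}

\begin{figure}[hbt]
\ytableausetup{centertableaux,boxsize=1.35em}
\[
\begin{ytableau}
6&5&\mathbf{4}&\mathbf{3}\\
*(gray!30)5&*(gray!30)4&3&2\\
*(gray!30)4&*(gray!30)3&2&1
\end{ytableau}
\qquad\qquad\qquad
\begin{ytableau}
6&5&\mathbf{2}&\mathbf{1}\\
3&2\\
2&1
\end{ytableau}
\]
\caption{Hook lengths of $\la$ and $\kappa$ for $a=b=2$, $c=d=1$. The block $D$ is
shaded, the bold entries give $M(2,2,1)=6$, and the rest cancel.}
\label{f:hooks}
\end{figure}

\section{Proofs of the product formulas}\label{s:proofs}

\subsection{Rescaling for standard tableaux}
For the shape $\pi=\Lambda(a,b,c,d,e,m)$ and $i,k\le A$, $j\le B$, the definition
of $\la$ gives
\begin{equation}\label{eq:hooks}
h_\la(i,j)=d+e+1+(m+1)(A+B-i-j),\qquad x_i-x_k=(m+1)(k-i).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:syt}]
Each term of~\eqref{eq:sum} has $aB$ factors in the numerator and $ac$ in the
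denominator, and $aB-ac=ab$. Taking $m+1$ out of every factor
in~\eqref{eq:hooks}, we obtain
\begin{equation}\label{eq:scale}
\rho(\pi)\,=\,(m+1)^{ab}\;g\!\left(\frac{d+e+1}{m+1}\right),
\end{equation}
where
\[
g(t):=\sum_{S\subseteq[A],\ |S|=a}\ \prod_{i\in S}\,
\frac{\prod_{j=1}^B(t+A+B-i-j)}{\prod_{k\in[A]\setminus S}(k-i)}
\]
is a polynomial that does not depend on $d$, $e$ or~$m$. Taking $e=m=0$
in~\eqref{eq:scale}, Proposition~\ref{p:rect} says that
\begin{equation}\label{eq:g}
g(t)\,=\,M(a,b,c)\prod_{(i,j)\in D}(t+A+B-i-j)
\end{equation}
for $t=d+1=1,2,3,\ldots$ \ Both sides are polynomials, so~\eqref{eq:g} holds for
all~$t$. Substitute it into~\eqref{eq:scale}, and return one factor $m+1$ to each
of the $ab$ cells of~$D$. This gives the first formula in~\eqref{eq:goal}.
\end{proof}

\begin{ex}
Let $a=b=2$ and $c=1$. Then $g(t)=6(t+3)(t+2)^2(t+1)$, and Figure~\ref{f:hooks}
shows the value at $t=2$. The shape $\Lambda(2,2,1,0,0,2)=7532211/22$ corresponds
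to $t=1/3$, so $\rho=3^4g(1/3)=6\cdot10\cdot7\cdot7\cdot4=11760$. Indeed, the three
terms of~\eqref{eq:sum} give
\[
\frac{910\cdot280}{18}-\frac{910\cdot28}{9}+\frac{280\cdot28}{18}\,=\,11760.
\]
\end{ex}

\subsection{The formula in factorials}\label{ss:factorials}
Following~\cite{MPP3}, let
\[
\Phi(r):=\prod_{i=0}^{r-1}i!\,,\qquad
\Psi^{(m)}(r):=\prod_{i=1}^{r-1}\prod_{j=1}^i(jm+j-1)_m\,,
\]
where $(k)_m=k(k-1)\cdots(k-m+1)$. The second form of \cite[Thm.~4.1]{MPP3} is
\begin{multline*}
f^\pi=\frac{n!\;\Phi(a+b+c)\,\Phi(a)\,\Phi(b)\,\Phi(c)}
{\Phi(a+b)\,\Phi(A)\,\Phi(B)\,\Psi^{(m)}(A)\,\Psi^{(m)}(B)}\,
\prod_{i=0}^{A-1}\frac{(i(m+1))!}{(d+i(m+1))!}\\
\times\ \prod_{i=0}^{B-1}\frac{(i(m+1))!}{(e+i(m+1))!}\ \cdot\
\frac{\prod_{i=0}^{b-1}\prod_{j=0}^{a-1}\bigl(1+d+e+(c+i+j)(m+1)\bigr)}
{\prod_{i=0}^{B-1}\prod_{j=0}^{A-1}\bigl(1+d+e+(i+j)(m+1)\bigr)}\,.
\end{multline*}
Let us check that this is~\eqref{eq:main}. The quotient of the $\Phi$'s is
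$M(a,b,c)$, by the identity
\[
\prod_{j=1}^b\prod_{k=1}^c(r+j+k-1)=\frac{\Phi(r+b+c)\,\Phi(r)}{\Phi(r+b)\,\Phi(r+c)}
\]
for $r=a$ and $r=0$. By~\eqref{eq:hooks}, the last fraction is the product of
$1/h_\la(u)$ over $u\in R\setminus D$. To the right of~$R$, row $A-i$ consists of
$d$ cells with hook lengths $d+i(m+1),\ldots,1+i(m+1)$, followed by $i$ groups of
$m$ cells. The hook lengths in the $j$-th group from the right multiply to
$(jm+j-1)_m$. This accounts for the factors involving $d$ alone and for
$\Psi^{(m)}(A)$. The cells below $R$ account for the remaining factors in the
same way.

\subsection{Rescaling for semistandard tableaux}
Here the division by $m+1$ becomes the change of base $q\to q^{m+1}$.

\begin{proof}[Proof of Theorem~\ref{t:ssyt}]
Let $L=\la'_1$ and $\mu=b^a$. Multiplying row $i$ of the matrix
in~\eqref{eq:qclassical} by $(q)_{x_i+L}$ turns its entries into
\[
\prod_{r=-L}^{\mu_j-j-1}(1-q^{x_i-r})\,=\,p_j(u_i)\prod_{r=-L}^{\mu_j-j-1}q^{-r},
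\]
where now $u_i:=-q^{x_i}$ and $p_j(z):=\prod_{r=-L}^{\mu_j-j-1}(z+q^r)$.
Dividing by the case of the empty inner shape, we get
\[
\frac{s_{\la/\mu}(1,q,\ldots)}{s_\la(1,q,\ldots)}\,=\,
q^{-C}\,\frac{\det[p_j(u_i)]_{i,j=1}^L}{\Delta(u)}\,,
\qquad C:=\sum_{(i,j)\in\mu}(j-i-1).
\]
The left side equals $q^{N(\la/\mu)-N(\la)}\rho_q(\pi)$, and
\[
N(\la)-N(\la/\mu)-C\,=\,\sum_{(i,j)\in\mu}(\la'_j-j+1)\,=\,-a\,(y_1+\cdots+y_b).
\]
By~\eqref{eq:roots}, Lemma~\ref{l:laplace} applies with
$Y(z)=\prod_{j=1}^B(z+q^{y_j})$, and gives
\[
\rho_q(\pi)\,=\,\sum_{S\subseteq[A],\ |S|=a}\ \prod_{i\in S}\,
\frac{\prod_{j=1}^B(q^{y_j}-q^{x_i})}
{\prod_{j=1}^b q^{y_j}\ \prod_{k\in[A]\setminus S}(q^{x_k}-q^{x_i})}\,.
\]
Each fraction has $B$ factors in the numerator and $b+c=B$ in the denominator.
It is therefore unchanged when all the $q^{x_i}$ and $q^{y_j}$ are divided
by~$q^{y_B}$. By~\eqref{eq:hooks},
\[
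q^{x_i-y_B}=T\,Q^{A-i},\quad q^{y_j-y_B}=Q^{j-B},
\qquad\text{where}\quad T=q^{d+e+1},\quad Q=q^{m+1}.
\]
Hence $\rho_q(\pi)=G(q^{d+e+1},q^{m+1})$, where
\[
G(T,Q):=\sum_{S\subseteq[A],\ |S|=a}\ \prod_{i\in S}\,
\frac{\prod_{j=1}^B(Q^{j-B}-T\,Q^{A-i})}
{T^c\,\prod_{j=1}^b Q^{j-B}\ \prod_{k\in[A]\setminus S}(Q^{A-k}-Q^{A-i})}
\]
is a Laurent polynomial in $T$ over $\mathbb Q(Q)$ that does not depend on $d$, $e$
or~$m$. Taking $e=m=0$, Proposition~\ref{p:rect} says that
\[
G(T,Q)\,=\,M_Q(a,b,c)\prod_{(i,j)\in D}\bigl(1-T\,Q^{A+B-i-j}\bigr)
\]
for $T=Q,Q^2,Q^3,\ldots$ \ So this holds identically in~$T$. Substituting
$T=q^{d+e+1}$ and $Q=q^{m+1}$ gives the second formula in~\eqref{eq:goal}.
\end{proof}

\section{Final remarks}\label{s:fin}

\subsection{Historical notes}\label{ss:hist}
Both theorems, and the observation that the hook lengths in $R$ are constant along
antidiagonals, are due to Morales, Pak and Panova~\cite{MPP3}. Their proof writes
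$f^\pi$ as a sum over excited diagrams by Naruse's formula. It then reflects these
diagrams using a multivariate identity \cite[Thm.~3.10]{MPP3}, after which all terms
are equal and are counted by MacMahon's theorem. Pak and Petrov~\cite{PP} found
elementary proofs of that identity and generalized it. The other two ingredients are
still needed on this route. Our argument bypasses the identity and does not reprove it.

Kim and Yoo~\cite{KY} obtained Theorem~\ref{t:ssyt} as a special case of a trace
generating function, a refinement that we do not treat. Their method cuts a tableau
along a diagonal, enumerates the two shifted halves by a formula of Kim and
Stanton~\cite{KSt}, and leads to $q$-integrals of Selberg type.

In the present proof no sum or integral is evaluated directly. The
sum~\eqref{eq:sum} is used only to show that~\eqref{eq:scale} holds for
\emph{some} polynomial~$g$. We have not found this reduction to the rectangle in
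the literature.

\subsection{Special cases}\label{ss:special}
Kim and Oh~\cite{KO} derived the case $m=0$ from the Selberg integral, and asked for a
proof from the determinantal formula. Sections~\ref{s:id} and~\ref{s:proofs} provide
one. DeWitt~\cite{DeW} derived the staircase case from an identity between Schur
functions and Schur $P$-functions, and a bijective proof is given in~\cite{HMPSW}.

The work closest to our first step is that of Krattenthaler and Schlosser~\cite{KS}
on the $q$-analogue for a staircase minus a rectangle. They also turn the
determinant into a multiple sum by Laplace expansion, and then treat the sum with a
transformation formula for multidimensional elliptic hypergeometric series. For the
shapes considered here, rescaling takes the place of that transformation.

\subsection{Sources of the two identities}
Equation~\eqref{eq:ratio} is the Okounkov--Olshanski expression for $f^{\la/\mu}$
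through shifted Schur functions~\cite[Thm.~8.1]{OO}; our derivation is the one
in~\cite[Prop.~1.2]{ORV}. The right side of Lemma~\ref{l:laplace} is one of
Sylvester's sums for subresultants, see e.g.~\cite{LP}. Proposition~\ref{p:rect} is an
easy case of known relations between the hooks of a rectangle and those of
complementary shapes inside it, see e.g.~\cite{Kra,Sta}.

\subsection{Excited diagrams}
A reader who knows Naruse's formula can skip Proposition~\ref{p:sum}. That formula
expresses $\rho(\pi)$ as the sum, over excited diagrams, of the product of the $ab$
hook lengths in the diagram. As noted in~\cite[\S4]{MPP3}, these diagrams lie in $R$
and do not depend on $d$, $e$ or~$m$. This gives~\eqref{eq:scale} at once, and shows
that the leading coefficient of $g$ is the number of excited diagrams. These are in
bijection with plane partitions in an $a\times b\times c$ box. So MacMahon's theorem,
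an input to the original proof, now follows from~\eqref{eq:g}.

\end{document}
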